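\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oX}{\overline{X}}
\newcommand{\hX}{\widehat{X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On hidden walls of Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wall of the Mori chamber decomposition is hidden if the two chambers it separates have the same stable base locus. Laface, Massarenti and Rischter found a numerical condition on the Cox ring which rules out hidden walls in Picard rank two. We bound the number of hidden walls of an arbitrary Mori dream space of Picard rank two, and we show that the bound is attained in every dimension at least three and for all numbers of generators on the two sides of the nef cone. We also determine exactly which of these numerical data force distinct chambers to have distinct stable base loci, we construct smooth examples starting from dimension three, and we extend the criterion to all Picard ranks.
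\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
By the work of Y. Hu and S. Keel \cite{HK00}, the effective cone of a Mori dream space $X$ supports a fan, the \textit{Mori chamber decomposition}, which records the rational contractions of $X$. We call its maximal cones \textit{chambers} and its cones of codimension one \textit{walls}. All the classes in the interior of a chamber $\lambda$ have the same stable base locus $\B(\lambda)$. We say that a wall is \textit{hidden} if it separates two chambers with the same stable base locus. All other walls, including those on the boundary of $\Eff(X)$, are \textit{visible}. Thus the hidden walls are the ones which a computation of the stable base loci of the chambers fails to find.

The chambers can be recovered from finer data. S. Okawa combines stable base loci with the associated rational maps \cite{Ok16}, while C.-W. Chang and S.-Y. Jow use asymptotic orders of vanishing \cite{CJ20}. How much the stable base loci alone can miss was investigated by A. Laface, A. Massarenti and R. Rischter in \cite{LMR20}, whose main theorem concerns Picard rank two.

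In this case the rays of $\Eff(X)$ are ordered from left to right. Let $n=\dim X$, let $\lambda_A$ be the nef cone, and let $w_1,\dots,w_r$ be the degrees of a minimal system of homogeneous generators of the Cox ring. Set
$$c=r-n-2,\qquad h^+=\#\{i : w_i\geq\lambda_A\},\qquad h^-=\#\{i : w_i\leq\lambda_A\}.$$
So $c$ is the codimension of $X$ in its canonical toric embedding, and one always has $h^\pm\geq 2$. By \cite[Theorem 1.3]{LMR20} there are no hidden walls if $h^+>c$ and $h^->c$. By \cite[Theorem 1.1]{LMR20} there is a $7$-fold with $h^+=c=2$ and one hidden wall.

We remove the hypothesis on $h^\pm$ and find the largest possible number of hidden walls. Denote by $\delta^+$ and $\delta^-$ the numbers of hidden walls to the right and to the left of $\lambda_A$.

\begin{thm}\label{thA}
Every Mori dream space of dimension $n$ and Picard rank two satisfies
\begin{equation}\label{bound}
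\delta^{\pm}\ \leq\ \max\{0,\,h^{\pm}-n-1\}\ \leq\ \max\{0,\,c+1-h^{\mp}\}.
\end{equation}
More precisely, if there is a hidden wall on one side of $\lambda_A$, then at least $n+1$ of the generators have their degrees on the visible walls of that side.
\end{thm}

The criterion of \cite{LMR20} is the case in which the last term of \eqref{bound} vanishes for both signs. It is proved there by estimating the dimension of the components of an unstable locus. We estimate instead the dimension of their intersections, by means of Grothendieck's connectedness theorem, and we run an induction over invariant subvarieties.

A surface of Picard rank two has at most one chamber on each side of $\lambda_A$, and hence no hidden walls. In Section \ref{sec:ex} we show that from dimension three on \eqref{bound} is optimal for all values of $n,h^+,h^-$.

\begin{thm}\label{thB}
The following hold.
\begin{itemize}
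\item[(i)] Let $n\geq 3$ and $p,q\geq 2$ with $\max\{p,q\}\geq n+2$. There is a Mori dream space of dimension $n$ and Picard rank two, with $h^-=p$ and $h^+=q$, for which all the inequalities in \eqref{bound} are equalities, for both signs.
\item[(ii)] Let $2\leq p\leq c$ and $n\geq 3c-2p+2$. There is a smooth Mori dream space of dimension $n$, Picard rank two and codimension $c$, with $h^-=p$ and $\delta^+=c+1-p$. All its chambers other than $\lambda_A$ have the same stable base locus.
\item[(iii)] There is a smooth Mori dream $3$-fold of Picard rank two with a hidden wall.
\end{itemize}
\end{thm}

Even without hidden walls, two chambers on opposite sides of $\lambda_A$ might share their stable base locus. In \cite[Section 5]{LMR20} this is regarded as a separate matter, namely the convexity of the stable base locus chambers, and the proof of the criterion compares chambers on the same side only. We show that the condition $h^\pm>c$ does not exclude this phenomenon: it occurs with $h^+=h^-=c+1$ for every $c\geq 3$. The exact numerical condition is the following.

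\begin{thm}\label{thC}
For $n\geq 3$ and $p,q\geq 2$ the following are equivalent:
\begin{itemize}
\item[(i)] on every Mori dream space of dimension $n$ and Picard rank two with $h^-=p$ and $h^+=q$, distinct chambers have distinct stable base loci;
\item[(ii)] $p\leq n+1$, $q\leq n+1$ and $(p,q)\neq(n+1,n+1)$.
\end{itemize}
\end{thm}

Finally, in Section \ref{sec:high} we drop the assumption on the Picard rank. The last statement of Theorem \ref{thA} takes the following form.

\begin{thm}\label{thD}
Let $X$ be a Mori dream space of dimension $n$ and Picard rank $\rho\geq 2$. For a wall $\tau$ let $r(\tau)$ be the number of generators of the Cox ring whose degree lies in the linear span of $\tau$. Let $\ell$ be a segment with rational endpoints, going from an ample class to the boundary of $\Eff(X)$ and meeting no cone of codimension at least two of the Mori chamber decomposition. If $\ell$ meets a hidden wall, then
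$$\sum_{\tau\ \mathrm{visible},\ \tau\cap\ell\neq\emptyset}\big(r(\tau)-\rho+2\big)\ \geq\ n+1.$$
\end{thm}

In Theorem \ref{crit} we also give a version of the criterion $h^\pm>c$ which holds, and is sharp, in every Picard rank.

Two questions remain open. We do not know whether all the examples in Theorem \ref{thB} (i) can be chosen smooth. When $h^++h^-\geq 2n+2$, we do not determine how many stable base loci can occur on both sides of $\lambda_A$.

The base field $K$ is algebraically closed of characteristic zero, and Mori dream spaces are normal, projective and $\mathbb{Q}$-factorial.

\section{Orbit cones and hidden walls}\label{sec:pre}
Let $X$ be a Mori dream space of dimension $n$ and Picard rank $\rho$, with nef cone $\lambda_A$. Fix a minimal system of homogeneous generators of the Cox ring $\mathcal{R}(X)$, with degrees $w_1,\dots,w_r\in\Cl(X)_{\mathbb{Q}}$. It embeds $\oX=\Spec\mathcal{R}(X)$ in $\mathbb{A}^r$ as an irreducible subvariety of dimension $n+\rho$ and codimension $c=r-n-\rho$. The torus $\T$ whose character lattice is $\Cl(X)$ modulo torsion acts on $\oX$, and \textit{invariant} will mean $\T$-invariant. The $w_i$ are non-zero and span a pointed cone. Hence some one-parameter subgroup of $\T$ acts with positive weights, and every irreducible component of a closed invariant subset contains the origin.

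The \textit{orbit cone} of $\xi\in\oX$ is $\omega(\xi)=\cone(w_i : \xi_i\neq 0)$. We use the following standard facts, for which we refer to \cite[Chapter 3]{ADHL15} and \cite[Section 2]{LMR20}.
\begin{itemize}
\item[(a)] The smallest cone of the Mori chamber decomposition containing a class $w$ is the intersection of the orbit cones containing $w$. In particular, an orbit cone which meets the relative interior of a cone of the decomposition contains that cone.
\item[(b)] A cone $\omega(\xi)$ contains an ample class if and only if it contains $\lambda_A$. The points $\xi$ with this property form an open set $\hX$, there is a surjective quotient map $\pi\colon\hX\to X$, and for every chamber $\lambda$
$$\pi^{-1}(\B(\lambda))=\{\xi\in\hX : \lambda\not\subseteq\omega(\xi)\}.$$
\item[(c)] Let $\sigma$ be a face of $\omega(\xi)$, and let $\xi_\sigma$ be obtained from $\xi$ by setting to zero the coordinates with $w_i\notin\sigma$. Then $\xi_\sigma$ lies in the closure of $\T\cdot\xi$, and $\omega(\xi_\sigma)=\sigma$.
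\end{itemize}

\begin{Lemma}\label{vis}
Let $\tau$ be a wall separating two chambers $\lambda,\lambda'$, and let $H$ be its linear span. An orbit cone contains exactly one of $\lambda,\lambda'$ if and only if it has dimension $\rho$, contains $\tau$ and lies on one side of $H$. The wall $\tau$ is visible if and only if some point of $\hX$ has such an orbit cone.
\end{Lemma}
\begin{proof}
Suppose that an orbit cone contains $\tau$ and a class $w\notin H$. The segment from $w$ to a point in the relative interior of $\tau$ meets the interior of the chamber adjacent to $\tau$ on the side of $w$. By (a) the orbit cone contains this chamber. This gives the first claim, and the second follows from (b).
\end{proof}

Now, let $\rho=2$. For cones $\sigma,\sigma'\subseteq\Eff(X)$ we write $\sigma\leq\sigma'$ if each ray of $\sigma$ is equal to, or to the left of, each ray of $\sigma'$. By (a) and (c) the walls are the one-dimensional orbit cones, and the edges of any orbit cone are walls. A wall $\tau$ is a \textit{right wall} if $\tau\geq\lambda_A$, and a \textit{left wall} otherwise. By (b) the loci $\B(\lambda)$ can only grow as $\lambda$ moves away from $\lambda_A$. For a right wall $\tau$, Lemma \ref{vis} reads
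\begin{equation}\label{hid}
\tau\text{ is hidden}\iff\text{every $\xi\in\oX$ such that $\tau$ is the right edge of $\omega(\xi)$ satisfies }\omega(\xi)\geq\lambda_A,
\end{equation}
and symmetrically for left walls.

\section{Examples}\label{sec:ex}
Our examples have complete intersection Cox rings. To prove factoriality we use the following theorem of G. V. Ravindra and V. Srinivas \cite[Theorem 1]{RS06}: if $M$ is a normal projective variety of dimension at least four, and $M'$ is a general member of a base point free linear system of ample divisors, then the restriction $\Cl(M)\to\Cl(M')$ is an isomorphism. Computing Cox rings through Lefschetz theorems is a well established technique, see \cite{Jo11}, \cite{AL12}, \cite{HMW20}. Since our linear systems have large base loci, we prove the version that we need.

\subsection{Complete intersection Cox rings}
Grade $K[T_1,\dots,T_r]$ by non-zero degrees $w_i\in\mathbb{Z}^2$ spanning a pointed cone. Let $L_1,\dots,L_c$ be vector spaces, each spanned by monomials of a single degree which is not proportional to any $w_i$. Choose successively general elements $g_k\in L_k$, and set
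$$R=K[T_1,\dots,T_r]/(g_1,\dots,g_c),\qquad \oX=\Spec R,\qquad n=r-c-2.$$
For a set $S$ of variables let $O_S\subset\mathbb{A}^r$ be the torus of the points whose non-zero coordinates are exactly those in $S$. Let $\nu(S)$ be the number of indices $k$ such that $L_k$ contains a monomial involving only variables of $S$. These $L_k$ have no base points on $O_S$, and so
\begin{equation}\label{nu}
\dim(\oX\cap O_S)\leq |S|-\nu(S).
\end{equation}

\begin{Lemma}\label{cox}
Assume that $n\geq 3$ and that the following hold.
\begin{itemize}
\item[(1)] If $|S|\geq r-1$, the degrees of the variables in $S$ generate $\mathbb{Z}^2$. Moreover, for each $k$ the ratios of the monomials of $L_k$ in the variables $S$ generate the group of Laurent monomials of degree zero in these variables.
\item[(2)] If $|S|\leq r-2$, then $\dim(\oX\cap O_S)\leq n$.
\end{itemize}
Let $\lambda_A$ be the cone between two consecutive rays spanned by the $w_i$, and assume that $h^+,h^-\geq 2$. Then $R$ is the Cox ring of a Mori dream space of dimension $n$ and Picard rank two with nef cone $\lambda_A$. The $T_i$ are minimal generators, and the walls are the rays spanned by the $w_i$.
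\end{Lemma}
\begin{proof}
Let $|S|\geq r-1$. By (1) we have $O_S\cong\T\times M_0$, where $M_0$ is a torus which each $L_k$ embeds in a projective space. Thus $\oX\cap O_S\cong\T\times M_c$ as schemes, where $M_k$ is a general hyperplane section of $M_{k-1}$ in the embedding given by $L_k$. By Bertini's theorem $M_k$ is smooth and irreducible of dimension $|S|-2-k\geq 2$.

If $|S|=r$ we claim that $\Cl(M_k)=0$ for all $k$. This is clear for $k=0$. Assume it for $k-1$, and let $M$ be the normalization of the closure of $M_{k-1}$ in the embedding given by $L_k$. Then $\dim M\geq n+1\geq 4$, and $\Cl(M)$ is generated by divisors contained in $M\setminus M_{k-1}$. By \cite[Theorem 1]{RS06} their restrictions generate the class group of the divisor $\{g_k=0\}\subset M$. These restrictions are disjoint from $M_k$, and the claim follows.

Every component of $\oX$ has dimension at least $n+2$, and every component of $\oX\cap\{T_i=0\}$ has dimension at least $n+1$. By (2) and the first paragraph, each of these schemes is an irreducible and generically reduced complete intersection, hence it is integral. So $R$ is a domain, and the $T_i$ are pairwise non-associated primes in it. The localization of $R$ at $T_1\cdots T_r$ is factorial by the claim, and thus $R$ is factorial by Nagata's criterion.

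No $g_k$ contains a power of a single variable. Hence the $T_i$ are minimal generators and $\oX$ contains the coordinate axes, so that the rays of the GIT fan are those spanned by the $w_i$. Any $r-1$ of the $w_i$ generate $\mathbb{Z}^2$ and span a cone containing $\lambda_A$. Under these conditions the GIT quotient associated with the two-dimensional cone $\lambda_A$ is a projective $\mathbb{Q}$-factorial variety with Cox ring $R$ and nef cone $\lambda_A$, see \cite[Theorem 3.2.1.4 and Section 3.3]{ADHL15}.
\end{proof}

Note that by \eqref{nu} condition (2) holds for $S$ as soon as $\nu(S)=c$. When checking (2) we always assume that $\oX\cap O_S\neq\emptyset$.

\subsection{Extremal examples}
In this subsection $n\geq 3$ and $m=n-1$. Each variable has degree $(s,1)$ for an integer $s$, called its \textit{position}, and $\lambda_A=\cone((0,1),(1,1))$. A letter without index, such as $y$, stands for all the variables with that name.

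Fix a large and sufficiently divisible integer $D$. We specify an equation by three data: a \textit{position} $\mu\in\frac12+\mathbb{Z}$, a list of \textit{pairs} $[PQ]$ of variables lying on opposite sides of $\mu$, and a square-free monomial \textit{ideal} $J$. The corresponding space $L_k$ is spanned by the monomials of degree $(\mu D,D)$ in $J$ together with, for each listed pair, the unique monomial $P^\alpha Q^\beta$ of this degree. Note that $\alpha,\beta>0$. The pairs will make the equations triangular on certain coordinate subspaces, in the spirit of the set-theoretic equations of T. Schmitt and W. Vogel \cite{SV79}.

Call an equation \textit{active} on $S$ if $S$ has variables on both sides of $\mu$ and the product of the variables of $S$ lies in $J$. In this case $(\mu,1)$ is a combination of all the degrees of $S$ with positive rational coefficients. So $L_k$ contains a monomial in $S$ all of whose exponents are large, and also its products with the elements of a fixed basis of the Laurent monomials of degree zero in $S$. Therefore an active equation is counted by $\nu(S)$ and satisfies the second requirement of (1). The first requirement will hold because the variables occupy at least four consecutive positions.

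The first two examples share a \textit{right block} depending on an integer $a\geq 1$. Its $n+1+a$ variables are
$$\begin{array}{c|cccc}
\text{variable}&u_1&u_2&z_j\ (1\leq j\leq a)&y_1,\dots,y_m\\ \hline
\text{position}&1&2&j+2&a+3
\end{array}$$
and its equations are $E_1,\dots,E_{a-1}$, where $E_j$ has position $j+\frac52$, pairs $[z_kz_l]$ for $k\leq j<l$, and ideal $(y)$. They imply that
\begin{equation}\label{onez}
\text{if $y=0$, then at most one $z_j$ is non-zero.}
\end{equation}
Indeed, for $y=0$ the $E_j$ involve only $z$. On the torus of $\mathbb{A}^a$ where exactly $t\geq 2$ given variables $z_j$ are non-zero, at least $t-1$ of the $E_j$ move in base point free systems. Their common zero set has dimension at most one and is a union of two-dimensional orbits, so it is empty.

\begin{Example}[Hidden walls on one side]\label{ex:one}
Let $2\leq p\leq n+1$. Add to the right block variables $x_1,\dots,x_p$. If $p\leq n$ they all have position $0$. If $p=n+1$, then $x_1$ has position $0$ and the others have position $-1$. Add equations $A_1,\dots,A_p$, where $A_i$ has pairs $[x_iz_j]$ for all $j$, and ideal $(y,x_1,\dots,x_{i-1})$. The positions are $\frac52$ for $A_1$, $\frac32$ for $A_2$, $\frac12$ for $A_i$ with $3\leq i\leq n$, and $-\frac12$ for $A_{n+1}$. Thus $r=p+n+1+a$ and $c=p+a-1$.

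If $y=0$ and $z\neq 0$, then by \eqref{onez} the equations $A_1,\dots,A_p$ give in turn $x_1=0,\dots,x_p=0$.

If $S$ meets $y$ and contains a variable in the leftmost position, all the equations are active. This covers the case $|S|\geq r-1$ and proves (1). The remaining cases of (2) are as follows.
\begin{itemize}
\item[-] $S$ meets $y$ and has no variable in the leftmost position. Then the $t$ variables of $S\setminus y$ have distinct positions, and each half-integer between two of these is the position of an active equation. So $|S|-\nu(S)\leq (m+t)-(t-1)=n$.
\item[-] $S$ meets $z$ but not $y$. Then $S\subseteq\{u_1,u_2,z_j\}$ for some $j$.
\item[-] $S\subseteq x$. Then $|S|\leq n$, unless $p=n+1$ and $S=x$, in which case $A_{n+1}$ is active.
\item[-] $S\subseteq x\cup u$ and $S$ meets $u$. Let $t=|S\cap x|$. If $x_i\in S$ and $i$ is not the least such index, then $A_i$ is active, except when $i=2$ and $u_2\notin S$. So $|S|-\nu(S)$ is at most $(t+2)-(t-1)=3$ if $u_2\in S$, and at most $(t+1)-(t-2)=3$ otherwise.
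\end{itemize}
Lemma \ref{cox} yields a Mori dream space of dimension $n$ with $h^-=p$ and $h^+=n+1+a$. By \eqref{hid} the $a$ walls spanned by the degrees of the $z_j$ are hidden.
\end{Example}

\begin{Example}[Hidden walls on both sides]\label{ex:two}
Let $a,b\geq 1$. Take the right block for $a$, and the mirror image under $s\mapsto 1-s$ of the right block for $b$. The variables of the latter are denoted by $u'_1,u'_2,z'_k,y'_i$, and have positions $0,-1,-k-1,-b-2$. Add the following $m+3$ equations, where $j$ and $k$ take all possible values.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\text{position}&\text{pairs}&\text{ideal}\\ \hline
A_i\ (1\leq i\leq m)&\mu_i&[y'_iz_j],\ [z'_ky_i]&(y'_1,\dots,y'_{i-1},y_{i+1},\dots,y_m)+(y)(y')\\
G&\frac12&[z'_kz_j]&(y,y')\\
C&\frac32&[u'_1z_j],\ [z'_ku_2]&(y,y')\\
C'&-\frac12&[u'_2z_j],\ [z'_ku_1]&(y,y',u'_1u_2)
\end{array}$$
Here $\mu_1=\frac52$, $\mu_m=-\frac32$, and $\mu_i=\frac12$ otherwise. Thus $r=2n+2+a+b$ and $c=n+a+b$.

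Suppose that $y=0$ and $z\neq 0$. By \eqref{onez} the equations $A_1,\dots,A_m$, in this order, give $y'=0$. Then at most one $z'_k$ is non-zero, and $G,C,C'$ give in turn $z'=0$, $u'_1=0$, $u'_2=0$. So all the primed variables vanish. Likewise, if $y'=0$ and $z'\neq 0$, then $A_m,\dots,A_1$ give $y=0$, and $G,C,C'$ give $z=0$, $u_2=0$, $u_1=0$.

If $S$ meets both $y$ and $y'$ all the equations are active, which proves (1). The remaining cases of (2) are as follows.
\begin{itemize}
\item[-] $S$ meets $y$ but not $y'$. Then $S$ does not meet $z'$, so the $t$ variables of $S\setminus y$ have distinct positions in $[-1,a+2]$. The half-integers in this interval are the positions of $C',G,C,A_1,E_1,\dots,E_{a-1}$. The ideal of $A_1$ contains $y_2,\dots,y_m$, and the ideals of the others contain $(y)$. If $S\cap y\neq\{y_1\}$ we get $|S|-\nu(S)\leq(m+t)-(t-1)=n$. Otherwise $|S|-\nu(S)\leq(t+1)-(t-2)=3$.
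\item[-] $S$ meets $y'$ but not $y$. This is symmetric, with $A_m$ and $y'_m$ in place of $A_1$ and $y_1$.
\item[-] $S$ meets neither $y$ nor $y'$. If it meets $z$ or $z'$, then $|S|\leq 3$. If not, then $S\subseteq\{u_1,u_2,u'_1,u'_2\}$, and in case of equality $C'$ is active.
\end{itemize}
We obtain a Mori dream space of dimension $n$ with $h^+=n+1+a$ and $h^-=n+1+b$. By \eqref{hid} the $a$ right walls given by the $z_j$ and the $b$ left walls given by the $z'_k$ are hidden.
\end{Example}

\begin{Example}[Equal base loci on opposite sides]\label{ex:opp}
Take the $2n+2$ variables
$$\begin{array}{c|cccccc}
\text{variable}&y'_1,\dots,y'_m&u'_2&u'_1&u_1&u_2&y_1,\dots,y_m\\ \hline
\text{position}&-2&-1&0&1&2&3
\end{array}$$
and $n$ equations $g_1,\dots,g_n$. The pairs and the ideal of $g_k$ are
$$[y'_ku_2],\ [y'_{k-1}u_1],\ [u'_1y_k],\ [u'_2y_{k-1}]\quad\text{and}\quad (y'_1,\dots,y'_{k-2},y_{k+1},\dots,y_m)+(y)(y'),$$
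where we omit the pairs in which the index of $y$ or $y'$ is $0$ or $n$. If $n=3$ we add the generator $u_1u_2u'_1u'_2$ to the ideal of $g_2$. The positions are $\frac32$ for $g_1$, $-\frac12$ for $g_n$, and $\frac12$ for the others. These data are symmetric under $u_j\leftrightarrow u'_j$, $y_i\leftrightarrow y'_{n-i}$, $g_k\leftrightarrow g_{n+1-k}$. We claim that on $\oX$
\begin{equation}\label{opp}
y=0,\ y'\neq 0\ \Rightarrow\ u=0\qquad\text{and}\qquad y'=0,\ y\neq 0\ \Rightarrow\ u'=0.
\end{equation}
By symmetry it is enough to prove the first implication. Let $i$ be the least index with $y'_i\neq 0$. If $(n,i)\neq(3,2)$, then $g_i$ gives $u_2=0$, and next $g_{i+1}$ gives $u_1=0$. If $(n,i)=(3,2)$, then $g_3$ gives $u_1=0$, and next $g_2$ gives $u_2=0$.

If $S$ meets both $y$ and $y'$ all the equations are active, which proves (1). If $S$ meets $y$ but not $y'$, then $S\subseteq u\cup y$ by \eqref{opp}. So $|S|\leq n+1$, and in case of equality $g_1$ is active. The case with $y$ and $y'$ exchanged is symmetric. If $S$ meets neither, then $|S|\leq 4$, and if $|S|=4$ and $n=3$ then $g_2$ is active. This proves (2).

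We obtain a Mori dream space of dimension $n$ with $c=n$ and $h^+=h^-=n+1$. The stable base loci of its rightmost and leftmost chambers are the images of $\hX\cap\{y=0\}$ and $\hX\cap\{y'=0\}$. A point of $\hX$ with $y=0$ has $u\neq 0$, and hence $y'=0$ by \eqref{opp}. By symmetry the two loci are equal.
\end{Example}

\subsection{Smooth examples}
In this subsection $\lambda_A=\cone((-1,0),(0,1))$. The first example is modelled on the one in \cite[Theorem 1.1]{LMR20}.

\begin{Example}[Only two stable base loci]\label{ex:smooth}
Let $p\geq 2$, $a\geq 1$, $c=p+a-1$, $N\geq c+a$ and $d=a+2$. Take the variables
$$\begin{array}{c|cccc}
\text{variable}&x_1,\dots,x_p&u_0,\dots,u_a&z_j\ (1\leq j\leq a)&y_1,\dots,y_N\\ \hline
\text{degree}&(-1,0)&(0,1)&(j+1,d)&(1,1)
\end{array}$$
and let $L_1=\dots=L_c$ be spanned by all the monomials of degree $(1,d)$. Then $n=N+a$. The monomials are of type $x^jz_j$ or $x^{l-1}y^lu^{d-l}$ with $1\leq l\leq d$, where $x^j$ denotes any monomial of degree $j$ in $x$, and so on.

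A set $S$ with $|S|\geq r-1$ meets each of $x,u,y$. Modulo the ratios of the monomials $yu^{d-1}$, $xy^2u^{d-2}$, $x^jz_j$, every variable of $S$ is a Laurent monomial in one fixed $x_i$ and one fixed $u_l$, whose degrees form a basis of $\mathbb{Z}^2$. This gives (1). We have $\nu(S)=c$ unless $S$ is contained in $x\cup u$, $u\cup z$ or $z\cup y$. These sets have at most $n$ elements, which gives (2). Let $X$ be the resulting Mori dream space.

For $y=0$ the equations read $\sum_j m_{kj}(x)z_j=0$, where $(m_{kj})$ is a $c\times a$ matrix of general forms. Matrices of rank less than $a$ have codimension $c-a+1=p$, so $(m_{kj})$ has rank $a$ at every point of $\mathbb{P}^{p-1}$. Hence $y=0$ and $x\neq 0$ imply $z=0$. It follows that the $a$ walls given by the $z_j$ are hidden, and that each of the $a+1$ chambers other than $\lambda_A$ has stable base locus $\{y=z=0\}\cong\mathbb{P}^{p-1}\times\mathbb{P}^a$.

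On $\{x\neq 0,\ y\neq 0\}$ the $L_k$ have no base points, so $\hX$ is smooth there. At the other points of $\hX$ we have $y=z=0$ and $u\neq 0$, and $(\partial g_k/\partial y_i)$ is a $c\times N$ matrix of general forms in $u$. It has rank $c$ on the whole of $\mathbb{P}^a$ because $N-c+1>a$. So $\hX$ is smooth. Since $x\neq 0$ and $(u,y)\neq 0$ on $\hX$, the action of $\T$ is free, and $X$ is smooth.
\end{Example}

\begin{Example}[A smooth $3$-fold]\label{ex:three}
Take variables $x_1,x_2,u_1,u_2,z,y_1,y_2$ whose degrees are the columns of
$$\begin{bmatrix}-1&-1&0&1&2&3&5\\ 0&0&1&1&1&1&1\end{bmatrix}.$$
Let $L_1$ be spanned by $x_1z^3$ and the monomials of degree $(5,3)$ in the ideal $(y)$. Let $L_2$ be spanned by $x_2^5z^4$, $x_1u_2^4$ and the monomials of degree $(3,4)$ in $(y)$. Below we omit non-zero constant coefficients.

For $j=1,2$ and any variable $v\notin x$, the space $L_k$ contains the product of $y_j^{k+1}v$ with every monomial in $x$ of a suitable positive degree. This gives (1), and shows that there are no base points on $\{x\neq 0,\ y\neq 0\}$. We have
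$$\oX\cap\{y=0\}=\{y=x=0\}\cup\{y=z=x_1u_2=0\},$$
while $\oX\cap\{x=0\}$ is defined in $\mathbb{A}^5$ by the coprime polynomials $y_2u_1^2+y_1u_2^2+y_1u_1z$ and $y_1u_1^3$. Both sets have dimension three, so (2) holds. We obtain a Mori dream $3$-fold $X$, and by \eqref{hid} the wall given by $z$ is hidden.

By Bertini's theorem $\hX$ is smooth where $y\neq 0$. At its other points $y=z=0$ and $u\neq 0$, and we have
$$\partial g_1/\partial y_1=u_2^2,\qquad \partial g_1/\partial x_1=0,\qquad \partial g_2/\partial x_1=u_2^4.$$
If moreover $u_2=0$, then $\partial g_1/\partial y_2=u_1^2$ and $\partial g_2/\partial y_1=u_1^3$. So the Jacobian matrix always has rank two. As $\T$ acts freely on $\hX$, the $3$-fold $X$ is smooth.
\end{Example}

\section{Hidden walls in Picard rank two}\label{sec:two}
In this section $X$ has Picard rank two. Given a non-empty closed invariant subset $Z\subseteq\oX$ and a wall $\tau$, set
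$$d_\tau(Z)=\dim\{\xi\in Z : \omega(\xi)\subseteq\tau\},\qquad Z_{\leq\tau}=\{\xi\in Z : \omega(\xi)\leq\tau\}.$$
Both sets appearing here are intersections of $Z$ with coordinate subspaces. We write $d_\tau=d_\tau(\oX)$, so that
\begin{equation}\label{dtau}
1\leq d_\tau\leq\#\{i : w_i\in\tau\}.
\end{equation}

\begin{Lemma}\label{cut}
For any wall $\sigma$, the set $Z_{\leq\sigma}$ is the zero set in $Z$ of $\sum_{\tau>\sigma}d_\tau(Z)$ functions. Furthermore, $\dim Z\leq\sum_\tau d_\tau(Z)$.
\end{Lemma}
\begin{proof}
For each wall $\tau$ choose $d_\tau(Z)$ non-constant homogeneous polynomials in the coordinates with degree in $\tau$, whose only common zero on $\{\xi\in Z : \omega(\xi)\subseteq\tau\}$ is the origin. Let $\xi\in Z$ be such that $\tau$ is the right edge of $\omega(\xi)$. These polynomials take the same values at $\xi$ and at $\xi_\tau$, which is a non-zero point of $Z$ by (c). So they do not all vanish at $\xi$. Therefore the polynomials attached to the walls $\tau>\sigma$ cut out $Z_{\leq\sigma}$, and those attached to all the walls cut out the origin. The second claim follows from Krull's theorem.
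\end{proof}

We recall Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{Gr68}, see also \cite[Section 19.2]{BS13}. Let $A$ be a complete noetherian local domain, and let $I$ be an ideal generated by $k$ elements of the maximal ideal. Then $\Spec(A/I)$ cannot be disconnected by removing a closed subset of dimension less than $\dim A-k-1$.

\begin{Lemma}\label{conn}
Assume that $Z$ is irreducible, and that $Z_{\leq\sigma}$ is the union of two proper closed invariant subsets $V_1,V_2$. Then
$$\dim(V_1\cap V_2)\geq\dim Z-1-\sum_{\tau>\sigma}d_\tau(Z).$$
\end{Lemma}
\begin{proof}
The coordinate ring of $Z$ is a positively graded domain. Its completion $A$ at the origin is the product of its graded pieces, and hence is a domain. All the components of $Z_{\leq\sigma}$ pass through the origin, and $\mathcal{O}_{Z,0}\to A$ is faithfully flat. So the preimages of $V_1\setminus V_2$ and $V_2\setminus V_1$ in $\Spec A$ are both non-empty. Thus the preimage of $V_1\cap V_2$, which has dimension $\dim(V_1\cap V_2)$, disconnects the preimage of $Z_{\leq\sigma}$. We conclude by Lemma \ref{cut} and the connectedness theorem.
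\end{proof}

Set $Y=\{\xi\in\oX : \omega(\xi)\geq\lambda_A\}$, and denote by $\mathcal{V}$ the set of visible right walls. The next inequality is the core of the proof of Theorem \ref{thA}. The point is that the hidden walls do not contribute to its right-hand side.

\begin{Proposition}\label{key}
Let $Z\subseteq\oX$ be an irreducible closed invariant subset not contained in $Y$. If $d_\sigma(Z)>0$ for some hidden right wall $\sigma$, then
$$\dim Z\leq 1+\sum_{\tau\in\mathcal{V}}d_\tau(Z).$$
\end{Proposition}
\begin{proof}
We argue by induction on $\dim Z$. Take for $\sigma$ the rightmost hidden wall with $d_\sigma(Z)>0$, and set
$$V=Z_{\leq\sigma},\qquad k=\sum_{\tau>\sigma}d_\tau(Z)=\sum_{\tau\in\mathcal{V},\,\tau>\sigma}d_\tau(Z),\qquad e=\sum_{\tau\in\mathcal{V},\,\tau<\sigma}d_\tau(Z).$$
We have to prove that $\dim Z\leq 1+k+e$. Let $U$ be the closure of $V\setminus Y$, that is the union of the components of $V$ not contained in $Y$, and let $W=V\cap Y$. Then $V=U\cup W$.

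If $\xi\in Z\setminus Y$, the left edge $\tau$ of $\omega(\xi)$ is a left wall, and $\xi_\tau\in V\setminus Y$. Hence $W\neq V$. Since $\sigma$ is hidden, by \eqref{hid} the coordinates with degree in $\sigma$ vanish on $V\setminus Y$, and therefore on $U$. So
\begin{equation}\label{vanish}
d_\tau(U)=0\quad\text{for all }\tau\geq\sigma.
\end{equation}
As $d_\sigma(V)=d_\sigma(Z)>0$, we also get $U\neq V$.

Suppose first that $d_\tau(Z')>0$ for some component $Z'$ of $U$ and some hidden right wall $\tau$. Then $Z'\subsetneq Z$ and $Z'\not\subseteq Y$, so the induction hypothesis and \eqref{vanish} give $\dim Z'\leq 1+e$. On the other hand $Z'$ is a component of $V$, and Lemma \ref{cut} gives $\dim Z'\geq\dim Z-k$. This proves the inequality.

Suppose now that $d_\tau(U)=0$ for all the hidden right walls $\tau$. We have $d_\tau(W)=0$ for all the left walls. Together with \eqref{vanish}, this shows that $d_\tau(U\cap W)$ can be non-zero only if $\tau\in\mathcal{V}$ and $\tau<\sigma$. Lemmas \ref{conn} and \ref{cut} yield
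$$\dim Z-1-k\leq\dim(U\cap W)\leq e,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
By symmetry we consider only the right side, and we may assume that $\delta^+>0$. Proposition \ref{key} applied to $Z=\oX$, which has dimension $n+2$, gives
\begin{equation}\label{intrinsic}
\sum_{\tau\in\mathcal{V}}d_\tau\geq n+1.
\end{equation}
By \eqref{dtau} the visible right walls carry at least $n+1$ generators, and each hidden wall carries at least one more. Thus $h^+\geq n+1+\delta^+$. The second inequality in \eqref{bound} follows from $h^++h^-\leq r=n+2+c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
In (i) we may assume that $q\geq p$. Set $a=q-n-1$. Take Example \ref{ex:one} if $p\leq n+1$, and Example \ref{ex:two} with $b=p-n-1$ otherwise. In both cases $h^++h^-=r$, so the two upper bounds in \eqref{bound} agree, and we have exhibited that many hidden walls on each side. Item (ii) is Example \ref{ex:smooth} with $a=c+1-p$ and $N=n-a$. Item (iii) is Example \ref{ex:three}.
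\end{proof}

We now turn to chambers lying on opposite sides of the nef cone.

\begin{Proposition}\label{convex}
If there are chambers $\lambda\leq\lambda_A\leq\lambda'$ with $\B(\lambda)=\B(\lambda')$, then $h^++h^-\geq 2n+2$. In particular $c\geq n$.
\end{Proposition}
\begin{proof}
Let $\sigma$ be the right edge of $\lambda$ and $\sigma'$ the left edge of $\lambda'$. Set
$$V=\oX_{\leq\sigma'},\qquad V_1=\{\xi\in V : \omega(\xi)\leq\lambda_A\},\qquad V_2=\{\xi\in V : \omega(\xi)\geq\sigma\}.$$
A point $\xi\in V\setminus V_1$ lies either in $Y$ or in $\hX$. In the first case $\xi\in V_2$. In the second case $\pi(\xi)\in\B(\lambda')=\B(\lambda)$, and again $\xi\in V_2$ by (b). So $V=V_1\cup V_2$. A point whose orbit cone is $\sigma'$ lies in $V\setminus V_1$, and a point whose orbit cone is the left edge of $\lambda$ lies in $V\setminus V_2$. Lemmas \ref{conn} and \ref{cut} give the first of the inequalities
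$$\sum_{\sigma\leq\tau\leq\lambda_A}d_\tau+\sum_{\tau>\sigma'}d_\tau\geq n+1,\qquad\sum_{\lambda_A\leq\tau\leq\sigma'}d_\tau+\sum_{\tau<\sigma}d_\tau\geq n+1,$$
and the second follows by symmetry. Each wall occurs in exactly one of the four sums, so we conclude by adding the two inequalities and using \eqref{dtau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Assume (ii). By Theorem \ref{thA} there are no hidden walls, so $\B(\lambda)$ grows strictly as $\lambda$ moves away from $\lambda_A$ in either direction. By Proposition \ref{convex} chambers on opposite sides have different stable base loci. Hence (i) holds. If (ii) fails, then either Theorem \ref{thB} (i) or Example \ref{ex:opp} provides a counterexample to (i).
\end{proof}

\section{Higher Picard rank}\label{sec:high}
Let $X$ be a Mori dream space of Picard rank $\rho\geq 2$. The proof of \eqref{intrinsic} did not use that $\mathcal{R}(X)$ is a Cox ring. It applies to the spectrum of any $\mathbb{Z}^2$-graded domain of dimension $n+2$, generated by finitely many elements of non-zero degrees spanning a pointed cone, with a chosen two-dimensional cone $\lambda_A$ of the fan described in (a). One just takes \eqref{hid} as the definition of a hidden wall. We apply this observation to a subalgebra of $\mathcal{R}(X)$.

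\begin{proof}[Proof of Theorem \ref{thD}]
The segment $\ell$ is transverse to each wall that it meets, since otherwise it would pass through the relative boundary of that wall. Let $\Pi\subseteq\Cl(X)_{\mathbb{Q}}$ be the plane spanned by $\ell$, oriented so that $\ell$ runs to the right. Let $\T'\subseteq\T$ be the subtorus of dimension $\rho-2$ on which the characters in $\Pi$ are trivial, and let $\varphi\colon\oX\to\oX'$ be the affine quotient by $\T'$. The coordinate ring of $\oX'$ is the part of $\mathcal{R}(X)$ with degrees in $\Pi$, the map $\varphi$ is surjective, and
$$\omega(\varphi(\xi))=\omega(\xi)\cap\Pi.$$
In particular $\hX$ is a union of fibers of $\varphi$. As $\T'$ acts on $\hX$ with finite stabilizers, these fibers are orbits, and $\dim\oX'=n+2$.

By (a) the fan of $\oX'$ is the intersection of the Mori chamber decomposition with $\Pi$. So its walls to the right of $\lambda_A\cap\Pi$ are the rays $\tau\cap\Pi$, where $\tau$ is a wall meeting $\ell$. For a chamber $\lambda$ crossed by $\ell$, an orbit cone contains $\lambda$ if and only if it contains $\lambda\cap\Pi$. Hence $\tau\cap\Pi$ is hidden for $\oX'$ if and only if $\tau$ is hidden.

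Suppose that $\omega(\varphi(\xi))=\tau\cap\Pi$. Then $\omega(\xi)$ contains $\tau$ but no chamber adjacent to $\tau$. As in the proof of Lemma \ref{vis}, it lies in the span $H$ of $\tau$. Such points $\xi$ therefore belong to a coordinate subspace of dimension $r(\tau)$. Their $\T'$-orbits have dimension $\rho-2$, because $\omega(\xi)$ spans $H$ and $H+\Pi=\Cl(X)_{\mathbb{Q}}$. It follows that $d_{\tau\cap\Pi}(\oX')\leq r(\tau)-\rho+2$, and we conclude by applying \eqref{intrinsic} to $\oX'$.
\end{proof}

\begin{Remark}
Equality in Theorem \ref{thD} occurs also in Picard rank three. Consider the toric $4$-fold of \cite[Section 3]{LMR20} with degrees $e_1,e_1,e_2,e_2,e_3,e_3$ and $e=e_1+e_2+e_3$, and nef cone $\cone(e_1,e_2,e)$. A suitable segment crosses the visible wall $\cone(e_1,e)$, then the hidden wall $\cone(e_3,e)$, and ends on $\cone(e_2,e_3)$. The sum is $2+3=n+1$.
\end{Remark}

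Since toric varieties of Picard rank three can have hidden walls, an analogue of the condition $h^\pm>c$ has to depend on the wall. Let $\tau$ be a wall separating two chambers, with linear span $H$. If $H$ contains an ample class, set $h(\tau)=0$. Otherwise let $I$ be the set of indices $i$ such that $w_i$ lies in the closed half-space bounded by $H$ and containing $\lambda_A$, and set
$$h(\tau)=\min\big\{|I\setminus J| : J\subseteq I,\ \cone(w_j : j\in J)\text{ contains $\tau$ and no ample class}\big\}.$$
In Picard rank two, for a right wall we have $h(\tau)=r-h^+\geq h^-$. So the next result contains the criterion of \cite{LMR20}, whose dimension count it adapts.

\begin{thm}\label{crit}
If $h(\tau)=0$ then $\tau$ is hidden, and if $h(\tau)>c$ then $\tau$ is visible. In particular, for a toric variety $\tau$ is hidden if and only if $h(\tau)=0$. For all $\rho\geq 2$ and $c\geq 2$ there is a smooth Mori dream space of Picard rank $\rho$ and codimension $c$ having a hidden wall with $h(\tau)=c$.
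\end{thm}
\begin{proof}
If $h(\tau)=0$, no orbit cone containing $\lambda_A$ lies on one side of $H$, and $\tau$ is hidden by Lemma \ref{vis}.

Assume that $h(\tau)>c$. By (a) some orbit cone contains exactly one of the chambers adjacent to $\tau$. By Lemma \ref{vis} and (c) there is then a point $\xi_0\in\oX$ with $\tau\subseteq\omega(\xi_0)\subseteq H$. Let $Z$ be an irreducible component through $\xi_0$ of the intersection of $\oX$ with the coordinate subspace $\mathbb{A}^I$. Let $\xi\in Z$ be a general point, and let $J\subseteq I$ be the set of its non-zero coordinates. Then $\omega(\xi)\supseteq\omega(\xi_0)\supseteq\tau$, and
$$|J|\geq\dim Z\geq|I|-c>|I|-h(\tau).$$
By the definition of $h(\tau)$ the cone $\omega(\xi)$ contains an ample class. So $\xi\in\hX$, and $\tau$ is visible by Lemma \ref{vis}.

For the last claim take $X$ as in Example \ref{ex:smooth} with $a=1$ and $p=c$, and let $\tau_0$ be its hidden wall. The product $X\times(\mathbb{P}^1)^{\rho-2}$ has codimension $c$, and its wall $\tau=\tau_0\times\mathbb{Q}_{\geq 0}^{\rho-2}$ is hidden, with $h(\tau)=p=c$.
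\end{proof}

\end{document}
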